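\documentclass[aip,jmp,amssymb,amsmath]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}_2}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\KL}{D_{KL}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{Relative entropy, R\'enyi divergence, and work estimates for time-inhomogeneous Langevin dynamics with nonconvex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the relative entropy, and the R\'enyi divergences of all orders above one, between a time-inhomogeneous Langevin dynamics and its transient invariant measures. We assume a logarithmic Sobolev inequality with constant $\kappa$ and a lower bound $-K$ on the Hessian of the potential, with $K$ arbitrarily large. At unit temperature and friction $\xi$, the rate is $\xi\kappa/(500(\kappa+K+\xi^2))$. The estimate is new even for time-independent potentials, where entropy bounds free of upper Hessian conditions required convexity or a small $K$. The optimized rate has order $\kappa/\sqrt{\kappa+K}$, and no choice of friction improves this order in general. We also bound the exponential moments of the work, and hence the variance of the free energy estimator based on Jarzynski's equality.
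\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

A system driven by a changing potential lags behind its instantaneous equilibrium. The size of the lag governs dissipation in nonequilibrium physics, the bias of annealed samplers, and the cost of computing free energies from Jarzynski's equality.~\cite{Jar} We estimate this lag for the Langevin dynamics
\begin{equation}
\begin{aligned}
dq(s)&=p(s)\,ds,\\
dp(s)&=-\nabla V(q(s),s)\,ds-\xi p(s)\,ds+\sqrt{2\beta^{-1}\xi}\,dw(s),\qquad s\in[0,T],
\end{aligned}
\label{sde}
\end{equation}
in $\R^n\times\R^n$, where $\xi,\beta>0$. Let $\pi_s$ be the law of $(q(s),p(s))$. The transient invariant measure and its position marginal are
\[
d\pi_s^\infty\propto \e^{-\beta(V(q,s)+|p|^2/2)}\,dq\,dp,\qquad d\nu_s^\infty=Z(s)^{-1}\e^{-\beta V(q,s)}\,dq .
\]
We write $\cR(s)=\KL(\pi_s\|\pi_s^\infty)$.

Our starting point is Theorem 3 of Zhang.~\cite{Zhang} It assumes a logarithmic Sobolev inequality with constant $\kappa$ for each $\nu_s^\infty$, together with the three bounds
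\begin{equation}
|\partial_sV|\le L_1,\qquad |\nabla\partial_sV|\le L_2,\qquad \|\nabla^2V\|_2\le L .
\label{old}
\end{equation}
It gives $\cR(s)\le\mathcal E(0)\e^{-\omega s}+C(L_1^2+L_2^2)$. Here $\mathcal E(0)$ involves the Fisher information of the initial law, and $\omega$ and $C$ depend on $L$.

We keep the logarithmic Sobolev inequality and replace \eqref{old} by $\nabla^2V\ge-KI_n$, with any $K\ge0$. Define
\begin{equation}
\lambda=\frac{\xi\kappa}{500\,(\kappa+\beta K+\beta\xi^2)} .
\label{lambda}
\end{equation}
A special case of our main result (Theorem~\ref{thm-main}) is
\begin{equation}
\cR(s)\le 2\e^{-\lambda s}\cR(0)+\frac1\lambda\int_0^s\e^{-\lambda(s-t)}\ell(t)^2\,dt ,
\label{intro-bound}
\end{equation}
where $\ell(t)^2$ is a sub-Gaussian variance bound for $\beta\partial_tV(\cdot,t)$ under $\nu_t^\infty$. Either of the first two bounds in \eqref{old} provides such an $\ell$. The full theorem needs only exponential moments of $\partial_tV$. It also covers the R\'enyi divergence of every order $\alpha\ge1$, with the same rate $\lambda$ and a driving term linear in $\alpha$.

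The second result (Theorem~\ref{thm-work}) is about the work $\mathcal W=\int_0^T\partial_sV(q(s),s)\,ds$ and the free energy difference $\Delta F$. If $\pi_0=\pi_0^\infty$, then
\begin{equation}
\ln\E\,\e^{\vartheta\beta(\mathcal W-\Delta F)}\le\Big(\frac12+\vartheta^2\Big)\frac1\lambda\int_0^T\ell(t)^2\,dt ,\qquad\vartheta\in\R .
\label{intro-work}
\end{equation}
The case $\vartheta=-2$ controls the variance of Jarzynski's estimator.

We now describe earlier work, taking $\beta=1$. For time-independent potentials, exponential entropy decay was proved by Villani~\cite{Villani} for bounded Hessians, and by Cattiaux, Guillin, Monmarch\'e and Zhang~\cite{CGMZ} under a weighted logarithmic Sobolev inequality adapted to the growth of the Hessian. In $L^2$, Cao, Lu and Wang~\cite{CLW} obtained a rate of the form \eqref{lambda}, with the Poincar\'e constant in place of $\kappa$. They used the space-time approach of Ref.~\onlinecite{AAMN}. For convex potentials, Lu~\cite{Lu} proved entropy decay at the sharp rate $\sqrt\kappa$ by means of an optimal transport corrector, and Li and Lu~\cite{LiLu1} obtained hypercontractivity and R\'enyi decay from a controlled version of that estimate.

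The closest work is a second paper of Li and Lu.~\cite{LiLu2} It proves a kinetic evolution variational inequality for semiconvex potentials. It deduces entropy decay when Talagrand's inequality holds with a constant $\rho>K$. The same restriction appears in the analysis of randomized Hamiltonian Monte Carlo in Ref.~\onlinecite{MSWW}. It excludes, for example, a double well with well separated minima. For arbitrary $K$, Lu and Luo~\cite{LuLuo} proved decay of the R\'enyi divergence of order two, at a rate that depends on the initial divergence.

For time-dependent potentials, relative entropy bounds for Brownian (overdamped) dynamics appear in Refs.~\onlinecite{Zhang,Chehab,HZ}. R\'enyi bounds appear in Ref.~\onlinecite{XZZ}, where the driving is also measured by an exponential moment of $\partial_tV$. The complexity of Jarzynski's estimator for Brownian dynamics is studied in Ref.~\onlinecite{GTC}. For annealed underdamped dynamics, Ref.~\onlinecite{NFH} bounds the relative entropy with its arguments in the opposite order.

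To our knowledge, three points are new. First, the entropy and R\'enyi estimates hold for every $K$, with a rate that depends only on $\kappa$, $K$ and $\xi$. Second, they hold for time-dependent potentials, and for convex potentials the driving term has the optimal order at every friction. Third, we obtain the work estimate \eqref{intro-work} for underdamped dynamics. We do not optimize numerical constants, and for convex time-independent potentials the constant in Ref.~\onlinecite{Lu} is better than ours.

The proof uses a time-dependent form of the inequality of Ref.~\onlinecite{LiLu2}, which compares the law of $q(s)$ with a fixed measure $\mu$. If $\mu$ is the equilibrium, the loss caused by nonconvexity exceeds the gain once $K>\rho$. We instead choose a new $\mu$ on each short time interval, by running the overdamped flow from the current law until the square root of the entropy has dropped by a fraction $\theta$. The gain is then linear in $\theta$ and the loss is quadratic, so a small $\theta$ always wins.

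Section~\ref{sec-langevin} contains the assumptions, the estimate for controlled processes, the two theorems, and examples on optimality. Two analytic lemmas are proved in Appendices~\ref{app-a} and~\ref{app-b}.

We close the introduction with notation and standard facts. We write $\|Y\|=(\E|Y|^2)^{1/2}$ for a random vector $Y$, $\mathcal N$ for the standard Gaussian measure on $\R^n$, and $\bW$ for the quadratic Wasserstein distance. We put $S(\mu)=\int f\ln f\,dx$ if $d\mu=f\,dx$, and $S(\mu)=\infty$ otherwise. On measures with bounded second moments, $S$ is bounded below and lower semicontinuous, and convolution does not increase it. The relative entropy $\KL$ is jointly lower semicontinuous under weak convergence and satisfies
\begin{equation}
\int g\,d\nu\le\KL(\nu\|\mu)+\ln\int\e^g\,d\mu .
\label{dv}
\end{equation}
The logarithmic Sobolev inequality for $\mu$ with constant $\kappa$ means that, for all $\nu\ll\mu$,
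\[
2\kappa\,\KL(\nu\|\mu)\le\mathcal I(\nu\|\mu):=\int\Big|\nabla\ln\frac{d\nu}{d\mu}\Big|^2d\nu .
\]
It holds for $\mathcal N$ with constant one.~\cite{Gross} The R\'enyi divergences are $D_1=\KL$ and $D_\alpha(\nu\|\mu)=\frac1{\alpha-1}\ln\int(d\nu/d\mu)^\alpha d\mu$ for $\alpha>1$. They are nondecreasing in $\alpha$. Applying \eqref{dv} to the pair $(\mu',\nu)$ and $g=(\alpha-1)\ln(d\nu/d\mu)$ gives, when $\KL(\mu'\|\nu)<\infty$,
\begin{equation}
\KL(\mu'\|\mu)-\frac{\alpha}{\alpha-1}\KL(\mu'\|\nu)\le D_\alpha(\nu\|\mu).
\label{renyi-var}
\end{equation}

\section{Time-inhomogeneous Langevin dynamics}
\label{sec-langevin}

\subsection{Forward and controlled processes}

Let $F(s)=-\beta^{-1}\ln Z(s)$ be the free energy and $\Delta F=F(T)-F(0)$.

\begin{assump}
\label{ass}
The functions $V$, $\partial_sV$, $\nabla V$ and $\nabla^2V$ are continuous on $\R^n\times[0,T]$. The free energy is finite and $C^1$, with $F'(s)=\int\partial_sV\,d\nu_s^\infty$. Solutions of \eqref{sde} do not explode. There are constants $K\ge0$ and $\kappa>0$ such that, for all $s\in[0,T]$,
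\begin{enumerate}
\item $\nabla^2V(\cdot,s)\ge-KI_n$;
\item $\nu_s^\infty$ satisfies the logarithmic Sobolev inequality with constant $\kappa$.
\end{enumerate}
\end{assump}

Non-explosion is automatic if $\partial_sV\le C(1+|q|^2)$. Indeed, the Hessian bound makes $V+|p|^2/2+C'(1+|q|^2)$ a Lyapunov function for large $C'$.

We measure the driving through
\[
\varphi_s=\beta\big(\partial_sV(\cdot,s)-F'(s)\big),\qquad
\Psi_s(a)=\max_{\pm}\ \ln\int\e^{\pm a\varphi_s}\,d\nu_s^\infty\in[0,\infty],\quad a\ge0 .
\]
By Jensen's inequality, $\Psi_s(a)/a$ is nondecreasing in $a$. We call the driving \emph{sub-Gaussian} if
\begin{equation}
\Psi_s(a)\le \tfrac12a^2\ell(s)^2\qquad\text{for all }a\ge0,\ s\in[0,T].
\label{subg}
\end{equation}
By Hoeffding's lemma, this holds with $\ell=\beta L_1$ if $|\partial_sV|\le L_1$. By Herbst's argument,~\cite{Ledoux} it holds with $\ell=\beta L_2/\sqrt\kappa$ if $|\nabla\partial_sV|\le L_2$.

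The substitution $\tilde q=\sqrt\beta q$, $\tilde p=\sqrt\beta p$, $\tilde V(\tilde q,s)=\beta V(q,s)$ replaces $\beta$ by $1$ and $\kappa$ by $\kappa/\beta$. It preserves $K$, $\xi$, $\lambda$, $\Psi$ and all divergences. \emph{We therefore take $\beta=1$ everywhere except in the statements of the two theorems and the remarks on them.} Put $U=V-F$, so that $d\nu_s^\infty=\e^{-U(q,s)}dq$ and $\partial_sU=\varphi_s$.

Consider the controlled process $z^u=(q^u,p^u)$ given by
\begin{equation}
dq^u=p^u\,ds,\qquad dp^u=\big(-\nabla V(q^u,s)-\xi p^u+\sqrt\xi\,u_s\big)ds+\sqrt{2\xi}\,dw(s).
\label{controlled}
\end{equation}
Let $\pi_s^u$ and $\nu_s^u$ be the laws of $z^u(s)$ and $q^u(s)$, and set
\begin{gather*}
c(s)=\tfrac14\E|u_s|^2,\qquad \cR^u(s)=\KL(\pi_s^u\|\pi_s^\infty)=\cR_q(s)+\cR_p(s),\\
\cR_q(s)=\KL(\nu_s^u\|\nu_s^\infty),\qquad \cR_p(s)=\KL(\pi_s^u\|\nu_s^u\otimes\mathcal N).
\end{gather*}
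We call $z^u$ \emph{admissible} if $u$ is progressively measurable, $\int_0^Tc<\infty$, $\cR^u(0)<\infty$, and $\sup_s|z^u(s)|$ is bounded by a deterministic constant.

Admissible processes arise from changes of measure. Let $\bP$ be the law of \eqref{sde} on $C([0,T],\R^{2n})$, and let $\Omega_N$ be the set of paths that stay in the closed ball of radius $N$. Then $\bP(\Omega_N)\to1$. Call a probability measure $\bQ\ll\bP$ \emph{localized} if $d\bQ/d\bP$ is bounded and $\bQ(\Omega_N)=1$ for some $N$. Write $\bQ_s$ for its marginal at time $s$. By Girsanov's theorem under a finite entropy condition,~\cite{Leonard} the canonical process solves \eqref{controlled} under $\bQ$, for a $\bQ$-Brownian motion $w$ and a control $u$ satisfying
\begin{equation}
\KL(\bQ_0\|\pi_0)+\int_0^Tc(s)\,ds\le\KL(\bQ\|\bP).
\label{girsanov}
\end{equation}
This process is admissible when $\cR(0)<\infty$. Working with localized measures is what allows us to avoid growth conditions on $V$.

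\subsection{Relative entropy estimate for controlled processes}

In this subsection Assumption~\ref{ass} holds and $z^u$ is admissible. The first lemma is a controlled form of the entropy production formula of Ref.~\onlinecite{Zhang}. It is proved in Appendix~\ref{app-a}.

\begin{lemma}
\label{lem-production}
The function $\cR^u$ is bounded on $[0,T]$. For $0\le r\le r'\le T$ and $\eta\in(0,1)$,
\[
\cR^u(r')+2\eta\xi\int_r^{r'}\cR_p\,dt\le\cR^u(r)+\int_r^{r'}\Big(\frac{c(t)}{1-\eta}+\int\varphi_t\,d\nu_t^u\Big)dt .
\]
\end{lemma}

The second lemma adapts the comparison inequality of Li and Lu,~\cite{LiLu2} which builds on Ref.~\onlinecite{Lu}, to time-dependent potentials. It is proved in Appendix~\ref{app-b}.

\begin{lemma}
\label{lem-evi}
Let $\mu$ be a compactly supported probability measure on $\R^n$ with $S(\mu)<\infty$, and let $W(t)=\bW(\nu_t^u,\mu)$. Then $|W(r')-W(r)|\le\int_r^{r'}\sqrt{2\cR_p}\,dt$ for $r\le r'$. Moreover, if $I\subset[0,T]$ is a closed interval and $\chi\in C^1(I)$ is nonnegative and vanishes at both endpoints, then
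\begin{multline}
\int_I\chi\,\big[\cR_q-\KL(\mu\|\nu_t^\infty)\big]dt\\
\le\int_I\Big\{\chi\Big(2\cR_p+\frac K2W^2\Big)+W\Big[(|\chi'|+\xi\chi)\sqrt{2\cR_p}+2\chi\sqrt{\xi c}\,\Big]\Big\}dt .
\label{evi}
\end{multline}
\end{lemma}

The third lemma supplies the comparison measure. Its proof is the argument of Otto and Villani~\cite{OV} for Talagrand's inequality, stopped at a finite time.

\begin{lemma}
\label{lem-target}
Let $t_0\in[0,T]$, $\theta\in(0,1)$, $A\ge0$ and $\eps>0$. Let $\nu$ be compactly supported with $\KL(\nu\|\nu_{t_0}^\infty)\le A^2$. There is a compactly supported probability measure $\mu$ such that
\[
\KL(\mu\|\nu_{t_0}^\infty)\le(1-\theta)^2A^2+\eps,\qquad \bW(\nu,\mu)\le\theta\sqrt{2/\kappa}\,A+\eps .
\]
\end{lemma}

\begin{proof}
If $\KL(\nu\|\nu_{t_0}^\infty)\le(1-\theta)^2A^2$, take $\mu=\nu$. Otherwise, let $(\mu_\tau)_{\tau\ge0}$ be the Wasserstein gradient flow of $\KL(\cdot\|\nu_{t_0}^\infty)$ starting from $\nu$. Since the potential is semiconvex, this flow exists, $H(\tau)=\KL(\mu_\tau\|\nu_{t_0}^\infty)$ is locally absolutely continuous, and its metric speed $|\dot\mu_\tau|$ satisfies
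\[
-H'(\tau)=|\dot\mu_\tau|^2=\mathcal I(\mu_\tau\|\nu_{t_0}^\infty)\quad\text{for a.e. }\tau
\]
(Ref.~\onlinecite{AGS}, Sections 10.4 and 11.2). The logarithmic Sobolev inequality gives $-H'\ge2\kappa H$. Hence $H\to0$ and, while $H>0$,
\[
|\dot\mu_\tau|\le\frac{-H'}{\sqrt{2\kappa H}}=-\sqrt{2/\kappa}\,\big(\sqrt H\big)' .
\]
Stop at the time $\tau$ when $\sqrt H=(1-\theta)A$. Then $\bW(\nu,\mu_\tau)\le\theta\sqrt{2/\kappa}\,A$. Conditioning $\mu_\tau$ on a sufficiently large ball changes the entropy and the distance by at most $\eps$.
\end{proof}

We now fix a time scale and three dimensionless parameters:
\begin{equation}
h=(\kappa+K+\xi^2)^{-1/2},\qquad\theta=\kappa h^2,\qquad\bar K=Kh^2,\qquad\bar\xi=\xi h .
\label{scales}
\end{equation}
Thus $\theta+\bar K+\bar\xi^2=1$ and $\lambda h=\bar\xi\theta/500$. For a positive continuous function $\omega$, put $\psi(t)=\omega(t)\Psi_t(1/\omega(t))$. By \eqref{dv}, every compactly supported probability measure $\nu$ satisfies
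\begin{equation}
\Big|\int\varphi_t\,d\nu\Big|\le\omega(t)\KL(\nu\|\nu_t^\infty)+\psi(t).
\label{drive}
\end{equation}
On an interval $I=[r,r+h]$, write $\langle f\rangle=h^{-1}\int_If\,dt$ and $\chi(t)=6h^{-2}(t-r)(r+h-t)$. Then
\begin{equation}
\langle\chi\rangle=1,\qquad 0\le\chi\le\tfrac32,\qquad\langle\chi^2\rangle=\tfrac65,\qquad\langle\chi'^2\rangle=12h^{-2}.
\label{chi}
\end{equation}
The next lemma is the key step. It bounds the full entropy by its momentum part, on average over $I$.

\begin{lemma}
\label{lem-window}
Let $I=[r,r+h]\subset[0,T]$, and suppose that $E:=\exp\int_I\omega\le1+\theta/100$. Then
\begin{equation}
\theta\,\langle\chi\cR^u\rangle\le160\,\langle\cR_p\rangle+60\,\bar\xi\int_Ic+3\int_I\psi .
\label{window}
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\int_I\psi<\infty$. Define nonnegative numbers $A,x,y,v$ by
\[
A^2=\langle\chi\cR_q\rangle,\qquad x^2=\theta A^2,\qquad y^2=\langle\cR_p\rangle,\qquad v^2=\bar\xi\int_Ic .
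\]
Choose $t_0\in I$ with $\cR_q(t_0)\le A^2$. Let $\mu$ be given by Lemma~\ref{lem-target} for $\nu=\nu_{t_0}^u$.

We have $\frac d{dt}\KL(\mu\|\nu_t^\infty)=\int\varphi_t\,d\mu$. By \eqref{drive} and Gronwall's inequality, applied forward and backward from $t_0$,
\[
\KL(\mu\|\nu_t^\infty)\le E\Big((1-\theta)^2A^2+\eps+\int_I\psi\Big),\qquad t\in I .
\]
Since $\theta/\sqrt\kappa=h\sqrt\theta$, the first assertion of Lemma~\ref{lem-evi} gives
\[
W(t)\le\sqrt2\,h\,(x+y)+\eps,\qquad t\in I .
\]
Insert these two bounds in \eqref{evi}, divide by $h$, and let $\eps\to0$. The left side is at least
\[
A^2-E(1-\theta)^2A^2-E\int_I\psi\ \ge\ (1.99-\theta)x^2-1.01\int_I\psi .
\]
By \eqref{chi} and the Cauchy--Schwarz inequality, the right side is at most
\[
3y^2+\bar K(x+y)^2+(x+y)\big[(7+2.2\,\bar\xi)\,y+3.1\,v\big].
\]
Here we used $2\sqrt{12}\le7$, $2\sqrt{6/5}\le2.2$ and $2\sqrt{12/5}\le3.1$.

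From $\theta+\bar K+\bar\xi^2=1$ we get $\theta+\bar K\le1$, $2\bar K+2.2\bar\xi\le3$ and $\bar K+2.2\bar\xi\le2.2$. Therefore
\[
0.99\,x^2\le10\,xy+12.2\,y^2+3.1\,(x+y)v+1.01\int_I\psi .
\]
Now use $10xy\le0.4x^2+62.5y^2$, $3.1xv\le0.09x^2+27v^2$ and $3.1yv\le2y^2+2v^2$. This gives
\[
x^2\le154\,y^2+58\,v^2+2.02\int_I\psi .
\]
Adding $\theta\langle\chi\cR_p\rangle\le\frac32y^2$ proves \eqref{window}.
\end{proof}

Combining Lemmas~\ref{lem-production} and~\ref{lem-window} gives the estimate from which both theorems follow. The function $\delta$ trades the decay rate against the weight of the control cost.

\begin{prop}
\label{prop}
Let $s\in[0,T]$, and let $\delta:[0,s]\to(0,1]$ be $C^1$ with $|\delta'|\le\lambda\delta$. Set $\omega=\lambda\delta$ and $\Gamma(t)=\exp(-\int_t^s\omega)$. Then
\begin{equation}
\cR^u(s)\le\big(1+\delta(0)\big)\Gamma(0)\,\cR^u(0)+\int_0^s\Gamma(t)\Big[\big(1+\delta(t)\big)c(t)+2\psi(t)\Big]dt .
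\label{master}
\end{equation}
\end{prop}

\begin{proof}
We may assume $\int_0^s\psi<\infty$. Let $I=[r,r']\subset[0,s]$ have length at most $h$. Put
\[
\delta_I=\min_I\delta,\qquad E=\exp\int_I\omega,\qquad\epsilon_I=\frac{\delta_I\bar\xi\theta}{248},\qquad J=\int_I\Big[\Big(1+\frac{\delta_I}2\Big)c+\psi\Big]dt .
\]
Since $\bar\xi\theta\le\bar\xi(1-\bar\xi^2)\le\frac12$, we have $\lambda h\le10^{-3}$ and $\int_I\omega\le\e^{\lambda h}\delta_I\lambda h\le\delta_I\bar\xi\theta/499$. Using $E^2-1\le2E^2\int_I\omega$, we find
\begin{equation}
E\le1.002,\qquad E^2\le1+\epsilon_I\le1+\min\Big\{\frac{\delta_I}{400},\frac\theta{100}\Big\}.
\label{E}
\end{equation}

Apply Lemma~\ref{lem-production} with $\eta=\delta_I/3$, for which $(1-\eta)^{-1}\le1+\delta_I/2$. By \eqref{drive} and Gronwall's inequality,
\begin{equation}
\cR^u(r')+\frac{2\delta_I\xi}3\int_t^{r'}\cR_p\le E\big(\cR^u(t)+J\big),\qquad t\in I .
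\label{gron}
\end{equation}

Suppose first that $I$ has length exactly $h$. Take $t=r$ in \eqref{gron}, and also average \eqref{gron} against $\chi$. We obtain
\begin{align}
\cR^u(r')+\tfrac23\delta_I\bar\xi\,\langle\cR_p\rangle&\le E\big(\cR^u(r)+J\big),\label{i}\\
\cR^u(r')&\le E\big(\langle\chi\cR^u\rangle+J\big).\label{ii}
\end{align}
By \eqref{E}, Lemma~\ref{lem-window} applies and $\epsilon_IE\le\delta_I\bar\xi\theta/240$. Hence
\[
\epsilon_IE\,\langle\chi\cR^u\rangle\le\tfrac23\delta_I\bar\xi\,\langle\cR_p\rangle+\frac{\delta_I}4\int_Ic+\frac1{80}\int_I\psi .
\]
Add $\epsilon_I$ times \eqref{ii} to \eqref{i}. The terms containing $\langle\cR_p\rangle$ cancel. Dividing by $1+\epsilon_I\ge E^2$ gives
\[
\cR^u(r')\le E^{-1}\cR^u(r)+EJ+\frac{\delta_I}4\int_Ic+\frac1{80}\int_I\psi .
\]
Multiply by $\Gamma(r')$, and note that $\Gamma(r')=E\Gamma(r)\le E\Gamma(t)$ for $t\in I$. Since $E^2(1+3\delta_I/4)\le1+\delta_I$ and $E^2+E/80\le2$, we get
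\begin{equation}
\Gamma(r')\cR^u(r')\le\Gamma(r)\cR^u(r)+\int_I\Gamma\big[(1+\delta)c+2\psi\big]dt .
\label{step}
\end{equation}

If $I=[0,r']$ is shorter than $h$, use only \eqref{gron} with $t=0$. It gives \eqref{step} with the first term on the right multiplied by $E^2\le1+\delta(0)$. Finally, split $[0,s]$ into one initial interval of length less than $h$ and intervals of length $h$, and sum.
\end{proof}

\subsection{Relative entropy and R\'enyi estimates for the forward process}

\begin{thm}
\label{thm-main}
Let Assumption~\ref{ass} hold, and let $\lambda$ be given by \eqref{lambda}. For $\alpha\ge1$ and $0\le t\le s\le T$, set $\alpha_t=1+(\alpha-1)\e^{-\lambda(s-t)}$. Then, for every initial law,
\begin{equation}
D_\alpha(\pi_s\|\pi_s^\infty)\le\frac{\alpha(1+\alpha_0)}{\alpha_0^2}\,\e^{-\lambda s}D_{\alpha_0^2}(\pi_0\|\pi_0^\infty)
+2\alpha\lambda\int_0^s\e^{-\lambda(s-t)}\,\frac{\Psi_t(\alpha_t/\lambda)}{\alpha_t^2}\,dt .
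\label{main}
\end{equation}
In particular,
\begin{equation}
\cR(s)\le2\e^{-\lambda s}\cR(0)+2\lambda\int_0^s\e^{-\lambda(s-t)}\Psi_t(1/\lambda)\,dt .
\label{main-kl}
\end{equation}
Under \eqref{subg}, the last term of \eqref{main} is at most $\frac\alpha\lambda\int_0^s\e^{-\lambda(s-t)}\ell(t)^2dt$.
\end{thm}

The orders $\alpha_t$ follow Gross's hypercontractive schedule.~\cite{Gross} Controlled entropy estimates were first used to prove hypercontractivity of Langevin dynamics in Ref.~\onlinecite{LiLu1}, by a different argument.

\begin{proof}
We may assume that the right side of \eqref{main} is finite, so that $\cR(0)<\infty$. Take $\delta(t)=1/\alpha_t$ in Proposition~\ref{prop}. Since $\frac d{dt}\alpha_t=\lambda(\alpha_t-1)$, we have $|\delta'|\le\lambda\delta$ and
\[
\Gamma(t)=\frac{\alpha\,\e^{-\lambda(s-t)}}{\alpha_t}.
\]
Thus $2\int_0^s\Gamma\psi$ is the last term of \eqref{main}, and $(1+\delta(0))\Gamma(0)$ is the coefficient of $D_{\alpha_0^2}$.

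\emph{The case $\alpha=1$.} Let $\bQ^N=\bP(\,\cdot\,|\,\Omega_N)$. By \eqref{master} and \eqref{girsanov},
\[
\KL(\bQ_s^N\|\pi_s^\infty)\le2\e^{-\lambda s}\KL(\bQ_0^N\|\pi_0^\infty)-2\ln\bP(\Omega_N)+2\int_0^s\Gamma\psi .
\]
The densities $d\bQ_0^N/d\pi_0$ are uniformly bounded and tend to one almost everywhere. Hence $\KL(\bQ_0^N\|\pi_0^\infty)\to\cR(0)$ by dominated convergence. Also $\bQ_s^N\to\pi_s$ in total variation. Lower semicontinuity gives \eqref{main-kl}.

\emph{The case $\alpha>1$.} Since $\Psi_t(a)/a$ is nondecreasing, the right side of \eqref{main-kl} is finite. So $\varrho_s=d\pi_s/d\pi_s^\infty$ exists. Put $\alpha^*=\alpha/(\alpha-1)$. Then
\[
\big(1+\delta(t)\big)\Gamma(t)\le\frac{\alpha_t}{\alpha_t-1}\Gamma(t)=\alpha^*,\qquad
\alpha^*=\big(1+\delta(0)\big)\Gamma(0)\,\frac{\alpha_0^2}{\alpha_0^2-1}.
\]
For a localized $\bQ$, \eqref{master} and \eqref{girsanov} therefore give
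\begin{multline*}
\KL(\bQ_s\|\pi_s^\infty)-\alpha^*\KL(\bQ\|\bP)\\
\le\big(1+\delta(0)\big)\Gamma(0)\Big[\KL(\bQ_0\|\pi_0^\infty)-\frac{\alpha_0^2}{\alpha_0^2-1}\KL(\bQ_0\|\pi_0)\Big]+2\int_0^s\Gamma\psi .
\end{multline*}
By \eqref{renyi-var}, this is at most the right side of \eqref{main}, which we denote by $B$.

The bound by $B$ extends to every $\bQ$ with bounded density. Indeed, if $\bQ^N=\bQ(\,\cdot\,|\,\Omega_N)$, then $\KL(\bQ^N\|\bP)\to\KL(\bQ\|\bP)$, and the first term on the left is lower semicontinuous.

Choose $d\bQ/d\bP$ proportional to $g(q(s),p(s))$, where $g=\min\{\varrho_s,M\}^{\alpha-1}$ and $M>0$. Then
\[
\KL(\bQ\|\bP)=\KL(\bQ_s\|\pi_s)=\int\ln g\,d\bQ_s-\ln\int g\,d\pi_s .
\]
It follows that
\[
B\ge\int\ln\varrho_s\,d\bQ_s-\frac{\KL(\bQ_s\|\pi_s)}{\alpha-1}\ge\frac1{\alpha-1}\ln\int g\,d\pi_s .
\]
Letting $M\to\infty$ proves \eqref{main}. The last assertion follows by substituting \eqref{subg}.
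\end{proof}

\begin{remark}
Under the assumptions \eqref{old} of Ref.~\onlinecite{Zhang}, one may take $K=L$, and \eqref{intro-bound} gives
\[
\cR(s)\le2\e^{-\lambda s}\cR(0)+\frac{\beta^2}{\lambda^2}\min\Big\{L_1^2,\frac{L_2^2}\kappa\Big\}.
\]
Only one of $L_1$ and $L_2$ needs to be finite, and the initial Fisher information may be infinite. Since $\nu_t^\infty$ has Gaussian tails, \eqref{main} is also finite when $\partial_tV$ grows quadratically and the protocol is slow enough. If $\kappa$ and $K$ vary in time, \eqref{main-kl} can be applied on successive subintervals.
\end{remark}

\begin{remark}
Let $V$ be time-independent, so that $\Psi=0$. Then $\cR(s)\le2\e^{-\lambda s}\cR(0)$ for every $K$. For $\alpha>1$, \eqref{main} is the hypercontractive bound
\[
\|\varrho_s\|_{L^\alpha(\pi^\infty)}\le\|\varrho_0\|_{L^{\alpha_0^2}(\pi^\infty)},\qquad\alpha_0=1+(\alpha-1)\e^{-\lambda s}.
\]
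Suppose that $\beta=1$ and that Talagrand's inequality holds with a constant $\rho>K$. The HWI inequality~\cite{OV} then allows $\kappa=(\rho-K)^2/(4\rho)$. So $\lambda$ is at least a universal multiple of $(1-K/\rho)^2\min\{\xi,\rho/\xi\}$, which is the long-time rate of Ref.~\onlinecite{LiLu2}.
\end{remark}

\subsection{Work and Jarzynski's equality}

\begin{thm}
\label{thm-work}
Let Assumption~\ref{ass} hold and let $\pi_0=\pi_0^\infty$. For every $\vartheta\in\R$,
\begin{equation}
\ln\E\,\e^{\vartheta\beta(\mathcal W-\Delta F)}\le\lambda\int_0^T\Big[\Psi_t\Big(\frac1\lambda\Big)+\frac12\Psi_t\Big(\frac{2|\vartheta|}\lambda\Big)\Big]dt .
\label{work}
\end{equation}
Under \eqref{subg}, the right side is at most $(\frac12+\vartheta^2)\mathcal A$, where $\mathcal A=\lambda^{-1}\int_0^T\ell(t)^2dt$.
\end{thm}

\begin{proof}
We may assume $\vartheta\ne0$. Let $\bQ$ be localized. Apply \eqref{master} with $\delta\equiv1$, integrate over $s\in[0,T]$, and use \eqref{girsanov}. Since $\pi_0=\pi_0^\infty$, this gives
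\[
\lambda\int_0^T\cR^u\,ds\le2\KL(\bQ\|\bP)+2\lambda\int_0^T\Psi_t(1/\lambda)\,dt .
\]
By \eqref{dv}, $\vartheta\int\varphi_t\,d\nu_t^u\le\frac\lambda2\big[\cR^u(t)+\Psi_t(2|\vartheta|/\lambda)\big]$. Also $\mathcal W-\Delta F=\int_0^T\varphi_t(q(t))\,dt$. Hence
\begin{equation}
\vartheta\,\E_\bQ(\mathcal W-\Delta F)-\KL(\bQ\|\bP)
\label{gibbs}
\end{equation}
is at most the right side of \eqref{work}.

Take $d\bQ/d\bP$ proportional to $\e^{\vartheta(\mathcal W-\Delta F)}\mathbf 1_{\Omega_N}$. This measure is localized, and \eqref{gibbs} equals $\ln\E[\e^{\vartheta(\mathcal W-\Delta F)}\mathbf 1_{\Omega_N}]$. Let $N\to\infty$. The last assertion follows from \eqref{subg}.
\end{proof}

\begin{remark}
Jarzynski's estimator averages the weight $\e^{-\beta(\mathcal W-\Delta F)}$, whose mean is one by Jarzynski's equality. Under \eqref{subg}, its second moment is at most $\e^{9\mathcal A/2}$. If a protocol on $[0,1]$ with driving bound $\ell_1$ is run over a time $T$, then $\mathcal A=(\lambda T)^{-1}\int_0^1\ell_1^2$. The variance is thus $O(1/T)$ once $T\ge\lambda^{-1}\int_0^1\ell_1^2$.
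\end{remark}

\subsection{Optimality of the estimates}

We take $n=\beta=1$. The choice $\xi^2=\kappa+K$ gives $\lambda=10^{-3}\kappa/\sqrt{\kappa+K}$. The first example shows that, for large $K/\kappa$, no friction gives a better order. It uses the classical flux bound of transition state theory.~\cite{HTB} Below, $C$ and $c_0$ are universal positive constants.

\begin{example}[Double well]
Let $a\ge2$ and $V(q)=q^2/2-\ln\cosh(aq)$. Then $\nu^\infty$ is the equal mixture of the unit Gaussians centered at $\pm a$. We have $1-a^2\le V''\le1$, so we may take $K=a^2$.

Let $f$ be the density of $\nu^\infty$, and let $m(x)=\nu^\infty([x,\infty))$. For a symmetric measure, the criterion of Bobkov and G\"otze~\cite{BG} bounds the reciprocal of the best logarithmic Sobolev constant by
\[
C\sup_{x>0}\ m(x)\ln\frac1{m(x)}\int_0^x\frac{dy}{f(y)} .
\]
We have $1/f(y)\le C\e^{(y-a)^2/2}$, and $\int_0^b\e^{y^2/2}dy\le2\e^{b^2/2}/b$ for $b>0$. For $x\le2a$, the expression in the supremum is therefore at most $C\e^{a^2/2}/a$. For $x=a+b$ with $b>a$, the integral is at most $C\e^{b^2/2}/b$ and $m(x)\le\e^{-b^2/2}/b$, so the expression is at most $C$. Thus we may take $\kappa=c_0a\e^{-a^2/2}$ with $c_0\le1$.

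Fix any $\xi>0$. For the stationary process and a smooth nondecreasing step function $g$,
\[
\E|g(q(s))-g(q(0))|\le s\,\E|p(0)|\int g'\,d\nu^\infty .
\]
Let $g$ tend to the indicator of $(0,\infty)$. The probability that $q(0)$ and $q(s)$ have different signs is then at most $s\sqrt{2/\pi}\,f(0)=s\e^{-a^2/2}/\pi$.

Now start from $\pi^\infty$ conditioned on $\{q>0\}$, so that $\cR(0)=\ln2$. At time $s=\e^{a^2/2}/3$, the probability of $\{q(s)<0\}$ is at most $2/(3\pi)<1/4$. Pinsker's inequality gives $\cR(s)\ge1/8$. Consequently, any estimate $\cR(s)\le M\e^{-\lambda's}\cR(0)$ valid for all $s$ and all initial laws must have
\[
\lambda'\le3\ln(8M)\,\e^{-a^2/2}\le C\ln(8M)\,\frac{\kappa}{\sqrt{\kappa+K}} .
\]
Varying $a$ and rescaling $q$ covers all pairs $(\kappa,K)$ with $K/\kappa$ sufficiently large.
\end{example}

The second example shows that, for $K=0$, the driving term has the correct order in $\alpha$, $\kappa$ and $\xi$.

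\begin{example}[Moving harmonic trap]
Let $V(q,s)=\kappa(q-y(s))^2/2$, so that \eqref{subg} holds with $\ell=\sqrt\kappa\,|y'|$. Suppose that $\bar q''+\xi\bar q'+\kappa(\bar q-y)=0$. The Gaussian laws with mean $(\bar q,\bar q')$ and the equilibrium covariance are then the marginals of a solution of \eqref{sde}, and
\[
D_\alpha(\pi_s\|\pi_s^\infty)=\frac\alpha2\big[\kappa(\bar q-y)^2+\bar q'^2\big].
\]
For large $s$, Theorem~\ref{thm-main} bounds this by $\alpha\sup\ell^2/\lambda^2+o(1)$.

If $\xi^2\ge\kappa$, take $y(s)=s$ and $\bar q=s-\xi/\kappa$. Then $D_\alpha=\alpha\ell^2(\kappa+\xi^2)/(2\kappa^2)$. If $\xi^2\le\kappa$, take $y(s)=\sin(\sqrt\kappa s)$ and $\bar q=-\sqrt\kappa\,\xi^{-1}\cos(\sqrt\kappa s)$. Then $\sup\ell=\kappa$ and $\limsup_{s\to\infty}D_\alpha\ge\alpha\kappa^2/(2\xi^2)$. In both cases the upper bound is attained up to a universal factor.
\end{example}

We make no claim about the optimality of \eqref{lambda} when both $\kappa$ and $\xi^2$ are much smaller than $K$.

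\appendix

\section{Entropy production for controlled processes: Proof of Lemma~\ref{lem-production}}
\label{app-a}

In both appendices we write $q,p$ for $q^u(t),p^u(t)$, and
\[
b=-\nabla V(q,t)-\xi p+\sqrt\xi\,u_t .
\]
The vectors $\zeta,\zeta'$ are standard Gaussian in $\R^n$, independent of each other and of the process. We take $0<\eps\le1$. Constants $C$ may depend on the process, but not on $\eps$ or $t$.

Let $f_t$ be the density of $z^\eps=(q+\eps\zeta,p+\eps\zeta')$. Thus $f_t(z)=\E\,k(z-(q,p))$, where $k$ is the Gaussian kernel of variance $\eps^2$. It\^o's formula gives, in time-integrated form,
\[
\partial_tf_t=-\dv\E\big[(p,b)\,k(\cdot-(q,p))\big]+\xi\Delta_pf_t .
\]
Since $(q,p)$ is bounded, $f_t$ and its derivatives have Gaussian decay, and $|\ln f_t|$ grows at most quadratically. So $S(f_t)$ is absolutely continuous and we may integrate by parts. With $g=\nabla_p\ln f_t(z^\eps)$ and $\tilde g=\nabla_q\ln f_t(z^\eps)$,
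\begin{equation}
\frac d{dt}S(f_t)=\E[p\cdot\tilde g]+\E[b\cdot g]-\xi\|g\|^2 .
\label{dS}
\end{equation}
It\^o's formula also gives
\begin{equation}
\frac d{dt}\E\Big[U(q,t)+\frac{|p|^2}2\Big]=\E\varphi_t(q)-\xi\|p\|^2+\xi n+\sqrt\xi\,\E[u_t\cdot p].
\label{dH}
\end{equation}

Differentiating the kernel shows that $\eps\tilde g=-\E[\zeta|z^\eps]$ and $\eps g=-\E[\zeta'|z^\eps]$. In particular, $\eps\|g\|$ and $\eps\|\tilde g\|$ are at most $\sqrt n$. Integration by parts gives
\[
\E[(p+\eps\zeta')\cdot\tilde g]=0,\qquad\E[(p+\eps\zeta')\cdot g]=-n,\qquad\E[G(q+\eps\zeta)\cdot g]=0
\]
for every bounded vector field $G$. The first two identities imply
\[
\big|\E[p\cdot\tilde g]\big|=\eps^2\big|\E[g\cdot\tilde g]\big|\le C\eps\|g\|,\qquad n=-\E[p\cdot g]+\eps^2\|g\|^2 .
\]
In the third, let $G$ be $\nabla V(\cdot,t)$ times a smooth cutoff equal to one on the range of $q$. This field is Lipschitz uniformly in $t$, so $|\E[\nabla V(q,t)\cdot g]|\le C\eps\|g\|$.

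Put $M_\eps=\|g+p\|$, so that $\|g\|\le M_\eps+C$. Add \eqref{dS} and \eqref{dH}, substitute the formula for $n$, and use $\eps^2\|g\|^2\le C\eps\|g\|$. We obtain
\begin{align*}
\frac d{dt}\Big\{S(f_t)+\E\Big[U+\frac{|p|^2}2\Big]\Big\}
&\le-\xi M_\eps^2+2\sqrt{\xi c}\,M_\eps+\E\varphi_t(q)+C\eps(1+M_\eps)\\
&\le-(\eta\xi-\eps)M_\eps^2+\frac c{1-\eta}+\E\varphi_t(q)+C\eps .
\end{align*}

Let $\rho_t$ be the position marginal of $f_t$. The Gaussian logarithmic Sobolev inequality, applied in $p$ for each fixed position, gives
\[
2\KL(f_t\|\rho_t\otimes\mathcal N)\le\|g+p+\eps\zeta'\|^2\le(M_\eps+\eps\sqrt n)^2 .
\]
By joint lower semicontinuity, $\liminf_{\eps\to0}M_\eps^2\ge2\cR_p(t)$. Moreover, $S(f_r)\le S(\pi_r^u)$ and $\liminf_{\eps\to0}S(f_{r'})\ge S(\pi_{r'}^u)$. Finally,
\[
\cR^u(t)=S(\pi_t^u)+\E\Big[U+\frac{|p|^2}2\Big]+\frac n2\ln(2\pi).
\]
Integrating over $[r,r']$ and applying Fatou's lemma proves the inequality. Taking $r=0$ shows that $\cR^u$ is bounded, because $\varphi_t(q)$ is bounded. \qed

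\section{The comparison inequality: Proof of Lemma~\ref{lem-evi}}
\label{app-b}

The strategy is that of Refs.~\onlinecite{Lu,LiLu2}: we bound the second derivative of the squared distance and use the Monge--Amp\`ere equation. Boundedness of the process makes the regularization short.

\emph{Step 1: a regular flow.} Let $X=q+\eps\zeta$, with density $\rho_t>0$. Define
\[
m_t(x)=\E[p\,|\,X=x],\qquad\Sigma_t(x)=\operatorname{Cov}(p\,|\,X=x),\qquad\bar b_t(x)=\E[b\,|\,X=x].
\]
For a bounded random variable $Y$ independent of $\zeta$, the gradient of $\E[Y|X=x]$ is $\eps^{-2}\operatorname{Cov}(Y,q|X=x)$. For fixed $\eps$, the fields $m_t$ and $\Sigma_t$ and their $x$-derivatives are therefore bounded uniformly in $t$. Also, $\nabla\ln\rho_t$ grows at most linearly.

It\^o's formula gives
\[
\partial_t\rho+\dv(\rho m)=0,\qquad\partial_t(\rho m)+\dv\big(\rho\,m\otimes m+\rho\Sigma\big)=\rho\bar b .
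\]
Thus $m$ is absolutely continuous in $t$, locally uniformly in $x$. The acceleration $a=\partial_tm+(m\cdot\nabla)m$ satisfies
\begin{equation}
\rho a=\rho\bar b-\dv(\rho\Sigma),\qquad\int_0^T\!\!\int|a|^2\rho\,dx\,dt<\infty .
\label{acc}
\end{equation}
The flow $\Phi_t$ of the Lipschitz field $m_t$ transports $\rho_0$ to $\rho_t$. As a curve in $L^2(\rho_0)$, it has derivatives $\dot\Phi_t=m_t\circ\Phi_t$ and $\ddot\Phi_t=a_t\circ\Phi_t$, and the latter is square integrable in time.

By data processing, $\KL(\operatorname{law}(X,p)\|\rho_t\otimes\mathcal N)\le\cR_p(t)<\infty$. Among laws with given mean and covariance, the Gaussian law minimizes the entropy relative to $\mathcal N$. Hence $\Sigma_t>0$ almost everywhere, and
\begin{equation}
\int\big(|m|^2+\tr\Sigma-n-\ln\det\Sigma\big)\rho\,dx\le2\cR_p .
\label{gauss}
\end{equation}
In particular, $\int|m|^2\rho\le2\cR_p$. So $W_\eps(t)=\bW(\rho_t,\mu)$ is Lipschitz, with $|W_\eps'|\le\sqrt{2\cR_p}$ almost everywhere. Since $|W_\eps-W|\le\eps\sqrt n$, the first assertion of the lemma follows.

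\emph{Step 2: second differences.} Let $D=W_\eps^2/2$, and let $\Theta_t$ be the optimal transport map from $\rho_t$ to $\mu$. The pair $(\Phi_{t\pm\tau},\Theta_t\circ\Phi_t)$ couples $\rho_{t\pm\tau}$ with $\mu$. With norms and inner products taken in $L^2(\rho_0)$, it follows that
\begin{multline*}
D(t+\tau)+D(t-\tau)-2D(t)\le\big(\Phi_t-\Theta_t\circ\Phi_t,\ \Phi_{t+\tau}+\Phi_{t-\tau}-2\Phi_t\big)\\
+\tfrac12\|\Phi_{t+\tau}-\Phi_t\|^2+\tfrac12\|\Phi_{t-\tau}-\Phi_t\|^2 .
\end{multline*}
The second difference quotient of $\Phi$ converges to $\ddot\Phi$ in $L^2_{\rm loc}((0,T);L^2(\rho_0))$. Also, $\|\Phi_t-\Theta_t\circ\Phi_t\|=W_\eps(t)$ is bounded. Hence, in the sense of distributions, $D''$ is bounded above by any integrable function that dominates
\[
Q(t)=\int\big(|m_t|^2+(x-\Theta_t)\cdot a_t\big)\rho_t\,dx
\]
for almost every $t$.

\emph{Step 3: the stress term.} Fix $t$ and omit it from the notation. We use the theorems of Brenier and McCann (Ref.~\onlinecite{Topics}, Theorems 2.12 and 4.8). The map $\Theta$ is the gradient of a convex function on $\R^n$. Its distributional derivative is a measure with values in the positive semidefinite matrices. The density $M$ of the absolutely continuous part satisfies
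\[
\rho(x)=\mu(\Theta(x))\det M(x)\quad\text{almost everywhere},
\]
where $\mu$ also denotes the density of $\mu$. Therefore $\int\rho\ln\det M=S(\rho)-S(\mu)$.

Test the derivative of $\Theta$ against the positive semidefinite field $\rho\Sigma$ times a cutoff, and discard the nonnegative singular part. Since $\Theta$ is bounded and $\rho$ has Gaussian decay, the cutoff can be removed. This gives
\[
-\int(x-\Theta)\cdot\dv(\rho\Sigma)\,dx\le\int\big(\tr\Sigma-\tr(\Sigma M)\big)\rho\,dx .
\]
Applying $x\ge1+\ln x$ to the eigenvalues of $\Sigma^{1/2}M\Sigma^{1/2}$ gives $\tr(\Sigma M)\ge n+\ln\det\Sigma+\ln\det M$. Together with \eqref{gauss}, this yields
\begin{equation}
\int|m|^2\rho\,dx-\int(x-\Theta)\cdot\dv(\rho\Sigma)\,dx\le2\cR_p+S(\mu)-S(\rho).
\label{stress}
\end{equation}

\emph{Step 4: the force term.} Let $Y=\Theta(X)$, so that $\int(x-\Theta)\cdot\bar b\,\rho\,dx=\E[(X-Y)\cdot b]$. Since $\E[\zeta\cdot\nabla U(q,t)]=0$, the Hessian bound gives
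\[
-\E[(X-Y)\cdot\nabla U(q,t)]=\E[(Y-q)\cdot\nabla U(q,t)]\le\int U\,d\mu-\E U(q,t)+\frac K2(W_\eps+\eps\sqrt n)^2 .
\]
The friction contributes $-\xi\E[(X-Y)\cdot m(X)]\le\xi W_\eps\sqrt{2\cR_p}$. The control contributes at most $2W_\eps\sqrt{\xi c}$. Combining these bounds with \eqref{acc}, \eqref{stress} and Step 2, we obtain in the sense of distributions
\begin{multline*}
D''\le\KL(\mu\|\nu_t^\infty)-\big[S(\rho_t)+\E U(q,t)\big]+2\cR_p\\
+\frac K2(W_\eps+\eps\sqrt n)^2+W_\eps\big(\xi\sqrt{2\cR_p}+2\sqrt{\xi c}\,\big).
\end{multline*}

\emph{Step 5: conclusion.} Test this inequality against a nonnegative $\chi\in C_c^\infty$ supported in the interior of $I$. Since $|D'|\le W_\eps\sqrt{2\cR_p}$, the left side is
\[
-\int_I\chi'D'\,dt\ge-\int_I|\chi'|\,W_\eps\sqrt{2\cR_p}\,dt .
\]
By density in $H_0^1(I)$, the resulting inequality holds for every $\chi$ allowed in the lemma. As $\eps\to0$, $W_\eps\to W$ uniformly. The quantity $S(\rho_t)+\E U(q,t)$ is uniformly bounded below, and its lower limit is at least $\cR_q(t)$. Fatou's lemma gives \eqref{evi}. \qed

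\end{document}
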